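\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[Thm]{Remark}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\df}{\mathsf{d}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\title{\textsf{A first-order metal-insulator transition at positive temperature\\ in Hubbard and Holstein-Hubbard models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the bilayer Hubbard model with narrow bands has, in a magnetic field, a first-order transition at low positive temperature, for every repulsion $U>0$ and every layer dimension $d\ge2$. A singlet insulator coexists with an almost fully polarized Fermi sea that has a positive density of holes. For large $U$, the transition survives a Holstein coupling of any strength. We also prove segregation at positive temperature in the asymmetric Hubbard model, however weak the asymmetry. The proof is a variational Peierls argument that needs no spectral gap.
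\begin{flushleft}
{\bf Mathematics Subject Classification (2010).} Primary: 82B26, 82B20. Secondary: 82B10.
\end{flushleft}
\end{abstract}

\section{Introduction}
\subsection{Background}
Among strongly repulsive electrons, a hole moves most easily when the spins around it are parallel. Nagaoka and Thouless \cite{Nag,Tho} turned this observation into a theorem on ground states. Aizenman and Lieb found its thermal form, and Miyao showed that bosonic environments do not spoil it.

\begin{Thm}[\cite{AL,Miyao}]\label{ALM}
Consider the $U=\infty$ Hubbard model on a cube in $\Z^d$, $d\ge2$, with $N$ electrons, exactly one hole, and the Zeeman term $-hS^{(3)}_{\rm tot}$, $h>0$. At every temperature $T>0$,
\[
\la S^{(3)}_{\rm tot}\ra>\tfrac N2\tanh(h/2T).
\]
The same holds in the presence of Holstein phonons or, for $d\le3$, of the quantized radiation field.
\end{Thm}

A single hole does not affect any quantity per unit volume. This leaves a basic question: when the holes have a positive density, can the same mechanism produce a phase transition at $T>0$? One of the phases would be a gapless, interacting Fermi system, and the known results stop short of this.
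\begin{itemize}
\item The theorem of Kennedy and Lieb \cite{KL} and quantum Pirogov-Sinai theory \cite{BKU,DFF} give transitions at $T>0$, but their ordered phases are insulating.
\item The metallic ferromagnetism of Tanaka and Tasaki \cite{TT} concerns ground states. The recent first-order transition of Lemm and Roos \cite{LR} concerns BCS theory.
\item Freericks, Lieb and Ueltschi \cite{FLU} proved that the ground state of the Falicov-Kimball model segregates into a metal and an insulator. They predicted a first-order transition at $T>0$ and left it open. Ueltschi \cite{Uel} extended their ground state theorem to the Hubbard model in which one spin species is much heavier than the other.
\end{itemize}
In this paper we answer the question affirmatively, in a Hubbard model with spin-independent hopping and on-site repulsion.

Our treatment of strong phonon coupling uses an idea from Miyao's proof of Theorem \ref{ALM}. In his path integral the bosons contribute a positive weight that depends only on the motion of the charge. Hence the factor by which spin disorder hinders a hole is the same with and without them. Here this factor is a number $r<1$, the amplitude for a hole to pass a singlet divided by the amplitude to pass a polarized pair. It tends to $1/2$ as $U\to\infty$, whatever the phonon coupling (Lemma \ref{rung}). We show that \emph{any} $r<1$ forces a transition. The loop weights of \cite{AL,Miyao} lose their positivity when there are many holes. Our proof rearranges whole domains among independent copies of the Gibbs state.

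\subsection{Models}
Let $\Lambda=(\Z/\ell\Z)^d$ with $d\ge2$ and $\ell$ even. Nearest-neighbor edges are written $e=\{x,y\}$.

\subsubsection{The bilayer Holstein-Hubbard model}
Each $x\in\Lambda$ carries a \emph{rung} of two sites $\alpha=1,2$, with electron operators $c_{x\alpha\tau}$, $\tau=\up,\dn$, and phonon operators $b_{x\alpha}$. The Hamiltonian of a rung is
\[
H_{\rm r}=-\sum_\tau(c^*_{1\tau}c_{2\tau}+\hc)+\sum_\alpha\big\{Un_{\alpha\up}n_{\alpha\dn}+gn_\alpha(b_\alpha+b_\alpha^*)+\omega_0b_\alpha^*b_\alpha\big\},\qquad\omega_0>0 .
\]
Let $n_x$ and $S^{(3)}_x$ be the electron number and the spin of the rung $x$, and set
\[
H_{\rm HH}=\sum_x\big(H_{{\rm r},x}-\mu n_x-hS^{(3)}_x\big)-t\sum_{\{x,y\}}\sum_{\alpha,\tau}(c^*_{x\alpha\tau}c_{y\alpha\tau}+\hc).
\]
For $g=0$ the phonons decouple, and this is the bilayer Hubbard model. We assume one of the following:
\begin{description}
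\item[(U.1)] $U>0$ is arbitrary, and $g=0$ or $|g|\le g_0(U,\omega_0)$;
\item[(U.2)] $g\in\mathbb R$ is arbitrary, and $U\ge U_0(g,\omega_0)$.
\end{description}
The constants $g_0>0$ and $U_0<\infty$ are supplied by Lemma \ref{rung}.

\subsubsection{The asymmetric Hubbard model}
For $0\le r<1$, let
\[
H_{\rm as}=-\sum_{\{x,y\}}\big(c^*_{x\up}c_{y\up}+r\,c^*_{x\dn}c_{y\dn}+\hc\big)+\sum_x\big(Un_{x\up}n_{x\dn}-\mu_\up n_{x\up}-\mu_\dn n_{x\dn}\big).
\]
The Falicov-Kimball model is the case $r=0$, and the Hubbard model is the limit $r\to1$.

\subsection{Results}
In both models the pressure $\mathcal P=\lim_{\ell\to\infty}T|\Lambda|^{-1}\log\tr e^{-H/T}$ exists. It is convex in $(\mu,h)$, respectively $(\mu_\up,\mu_\dn)$. Its subgradients are the equilibrium values of the conjugate densities, so two distinct subgradients at one point mean a first-order transition.

Our main theorem is the following.

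\begin{Thm}\label{main}
Let $d\ge2$, and assume {\bf (U.1)} or {\bf (U.2)}. There is $\delta_0>0$ such that, for all $0<\delta<\delta_0$ and $\epsilon>0$, there are $t_0,T_0>0$ with the following property. If $0<t<t_0$ and $0<T<T_0t$, then at some $(\mu,h)$ with $h>0$ the pressure of $H_{\rm HH}$ has two subgradients which lie within $\epsilon$ of
\[
(n,S^{(3)})=(2,\,0)\qquad\text{and}\qquad(n,S^{(3)})=(2-\delta,\ 1-\delta/2),
\]
respectively. In particular, the density and the magnetization both jump when $\epsilon<\delta/2$.
\end{Thm}

\begin{Thm}\label{asym}
Let $d\ge2$ and $0\le r<1$. There is $\delta_0>0$ such that, for all $0<\delta<\delta_0$ and $\epsilon>0$, the following holds if $U$ is large enough and $T>0$ is small enough. At some $(\mu_\up,\mu_\dn)$, the pressure of $H_{\rm as}$ has two subgradients which lie within $\epsilon$ of $(n_\up,n_\dn)=(0,1)$ and $(1-\delta,0)$, respectively.
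\end{Thm}

Both theorems are proved in Section \ref{SecApp}.

\begin{rem}
\begin{itemize}
\item To our knowledge, Theorem \ref{main} is the first rigorous transition at $T>0$ with a metallic phase in a Hubbard model with $SU(2)$-invariant hopping and interaction. Theorem \ref{asym} removes, near half filling, both the restriction to $T=0$ and the restriction to small $r$ in \cite{FLU,Uel}.
\item Both results follow from Theorem \ref{stab}, which allows arbitrary small nearest-neighbor perturbations. Neither phase has to be exactly solvable.
\item We call the second phase metallic because its holes have a tunable density and a momentum distribution close to a Fermi step, see \eqref{step}. We prove nothing about its conductivity.
\item The case $r=1$ is not covered. In particular, Nagaoka ferromagnetism at positive hole density on a single isotropic layer remains open.
\end{itemize}
\end{rem}

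Several of our tools are borrowed. Identity \eqref{LY} is the Li-Yau argument \cite{LY} as used in \cite{FLU}, and the momentum splitting after it is in the spirit of \cite{LSS}. The gluing is a form of geometric localization in Fock space \cite{Lewin}. Averaging over the position of a cut is De Giorgi's device, and erasing small contours comes from Pirogov-Sinai theory. Peierls arguments for quantum spins without a gap assumption appear in \cite{FL,YL}.

\subsection{Organization}
Section \ref{SecStab} states the general stability theorem. In Section \ref{SecInt} we bound the energy of an interface from below, and in Section \ref{SecGlue} we show how to glue two states cheaply. Section \ref{SecCont} defines contours and estimates the cost of observing them. We prove the stability theorem in Section \ref{SecPf} and apply it in Section \ref{SecApp}. Appendix \ref{App} collects the entropy inequalities.

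\section{A stability theorem}\label{SecStab}
\subsection{The class of Hamiltonians}
Each site carries a separable $\Z_2$-graded Hilbert space, and odd operators at different sites anticommute. The space contains orthonormal vectors $|A\ra,|B\ra$ of equal parity and a vector $|\circ\ra$, the hole, of the opposite parity. Set
\begin{gather*}
P^A=|A\ra\la A|,\qquad P^B=|B\ra\la B|+|\circ\ra\la\circ|,\qquad Q=1-P^A-P^B,\\
f=|B\ra\la\circ|,\qquad a=|A\ra\la\circ|,\qquad \mathsf n=|\circ\ra\la\circ|.
\end{gather*}
The commuting projections $P_x^A,P_x^B,Q_x$ define a \emph{configuration} $s\in\{A,B,Q\}^\Lambda$. An edge is \emph{broken} unless its ends are $AA$ or $BB$. We write $\df_e$ for the projection on this event.

For $\nu>0$, let $\K=-\Delta-\nu$ on $\ell^2(\Lambda)$. Its symbol is $\varepsilon(k)-\nu$, where $\varepsilon(k)=\sum_i(2-2\cos k_i)$. Let $\K_\pm\ge0$ be its positive and negative parts, $p_\Lambda=|\Lambda|^{-1}\tr\K_-$, and $p=\lim p_\Lambda$. The reference interaction is
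\[
I^0_e=-(f_x^*f_y+r\,a_x^*a_y+\hc)+\frac1{2d}\sum_{z\in e}\big\{(2d-\nu)\mathsf n_z+pP^B_z\big\}.
\]
Thus a hole hops with amplitude $1$ through $B$ and with amplitude $r$ through $A$. We consider translation-invariant Hamiltonians
\[
H=\sum_xD_x+\sum_eI_e-\lambda\sum_xG_x ,
\]
whose terms are even and self-adjoint and satisfy, for some $C_0\ge4$ and $\eta>0$:
\begin{description}
\item[(C.1)] $D=QDQ\ge\eta^{-1}Q$ and $\tr e^{-D}\le C_0$;
\item[(C.2)] $I_e$ acts on $e$, $\|I_e\|\le C_0$, and the compression of $I_e-I_e^0$ to $Q_x=Q_y=0$ has norm at most $\eta$;
\item[(C.3)] $\|G\|\le C_0$ and $G(1-Q)=P^B$.
\end{description}
All states are even and have $\omega(D_x)<\infty$. The free energy $F(\omega)=\omega(H)-TS(\omega)$ is convex, and the Gibbs state $\rho$ minimizes it. By an \emph{equilibrium state} we mean a sequence of translation-invariant states, on tori with $\ell\to\infty$, such that $F(\omega)-F(\rho)=o(|\Lambda|)$.

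\begin{Thm}\label{stab}
Let $d\ge2$ and $0\le r<1$. There is $\nu_0(d,r)>0$ such that, for all $0<\nu<\nu_0$, $C_0\ge4$ and $\epsilon>0$, there is $\eta_0>0$ with the following property. If {\bf (C.1)}--{\bf (C.3)} hold with $\eta\le\eta_0$, and $0<T\le\eta_0$, then for some $\lambda\in[-\epsilon,\epsilon]$ there are equilibrium states $\omega^A,\omega^B$ with $\omega^\sigma(P_x^\sigma)\ge1-\epsilon$ for $\sigma=A,B$, and
\begin{equation}\label{step}
\frac1{|\Lambda|}\sum_k\big|\hat\gamma(k)-1_{\{\varepsilon(k)<\nu\}}\big|\le\epsilon,\qquad\hat\gamma(k)=\sum_xe^{ik\cdot x}\omega^B(f_x^*f_0).
\end{equation}
\end{Thm}

\subsection{Preliminaries}
We introduce a small parameter $\kappa$ and assume $|\lambda|\le\kappa$, $\eta\le\kappa^4$ and $T\le\kappa^2$. The torus is always large, and $C$ denotes constants that depend only on $d,r,\nu,C_0$. We replace $p$ by $p_\Lambda$ in $I_e^0$, which at most doubles the bound in {\bf (C.2)}. Put $V_e=I_e-I_e^0-\frac\lambda{2d}(G_x+G_y)$ and
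\[
E^0_x=(2d-\nu)\mathsf n_x+p_\Lambda P_x^B-\frac12\sum_{y\sim x}(f_x^*f_y+r\,a_x^*a_y+\hc),\qquad E_x=E_x^0+\frac12\sum_{e\ni x}V_e .
\]
Then $H^0:=\sum_eI_e^0=\sum_xE_x^0$. With $\Phi(\omega,X)=\sum_{x\in X}\omega(D_x)-TS(\omega|_X)$, we have
\[
F(\omega)=\sum_x\omega(E_x)+\Phi(\omega,\Lambda).
\]
By {\bf (C.2)} and the Cauchy-Schwarz inequality,
\begin{equation}\label{Vb}
\pm V_e\le C(\eta+|\lambda|)+\zeta+C\zeta^{-1}(Q_x+Q_y),\qquad0<\zeta\le1 .
\end{equation}
Let $\alpha$ be the product state with $|A\ra$ at each site. Let $\pi$ be the state with $s\equiv B$ in which the holes fill the negative spectral subspace of $\K$. Then $\alpha(E_x^0)=\pi(E_x^0)=0$.

\section{The energy of an interface}\label{SecInt}

\begin{Prop}\label{Peierls}
For each $r<1$ there is $\nu_0>0$ such that, for $0<\nu<\nu_0$ and large $\Lambda$,
\[
H^0\ge c_1\sum_e\df_e-C\sum_xQ_x,\qquad c_1=\frac{(1-r)p}{24d}.
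\]
\end{Prop}
\begin{proof}
In this proof, the constants $C$ and $C_M$ do not depend on $\nu$.

{\bf Step 1.} We have $a_x^*a_y+a_y^*a_x\le\mathsf n_xP_y^A+P_x^A\mathsf n_y$. After this replacement the operator commutes with the configuration. Fix $s$, and let $\Omega=\{x:s_x=B\}$, with edge boundary $\partial\Omega$. The holes are now free fermions on $\Omega$. So the lowest energy is at least $\mathcal S-rX$ for some projection $\gamma\le1_\Omega$ on $\ell^2(\Lambda)$, where
\begin{equation}\label{LY}
\mathcal S=\tr\K\gamma+p_\Lambda|\Omega|=\tr\K_+\gamma+\tr\K_-(1_\Omega-\gamma),\qquad X=\sum_{e\in\partial\Omega}\|\nabla_e\psi\|^2 .
\end{equation}
Here $\psi(x)=\gamma\delta_x$ is a vector-valued function that vanishes outside $\Omega$.

Fix $M\ge2$, and let $\Pi$ be the spectral projection of $-\Delta$ on $[0,M\nu]$. Set $\psi_<(x)=\gamma\Pi\delta_x$ and $\psi_>=\psi-\psi_<$. Since $|\Lambda|^{-1}\mathrm{rank}\,\Pi\le C_M\nu^{d/2}$ and $p_\Lambda\ge C^{-1}\nu^{1+d/2}$, we have
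\begin{equation}\label{hilo}
\sum_e\|\nabla_e\psi_>\|^2\le\frac M{M-1}\mathcal S,\qquad\|\nabla_e\psi_<\|^2\le C_Mp_\Lambda,\qquad\|\Delta_i\psi_<(x)\|^2\le C_M\nu p_\Lambda,
\end{equation}
where $\Delta_i$ is the second difference in the direction $i$.

{\bf Step 2.} Fix $n_0\in\mathbb N$. Let $Y$ be the set of $x\in\Omega$ from which $\Omega^c$ can be reached in at most $n_0$ steps along a coordinate line. Summing differences along these lines and using \eqref{hilo}, we get
\[
\sum_{x\in Y}\|\psi(x)\|^2\le Cn_0^2\sum_{e\cap Y\ne\varnothing}\|\nabla_e\psi\|^2\le Cn_0^2(\mathcal S+C_Mp_\Lambda|Y|).
\]
On the other hand, $1_\Omega-\gamma$ is a projection, $\|\K_-^{1/2}\delta_x\|^2=p_\Lambda$, and $\K_-\le\nu$. Hence
\[
\mathcal S\ge\sum_{x\in Y}\|\K_-^{1/2}(\delta_x-\psi(x))\|^2\ge\tfrac12p_\Lambda|Y|-\nu\sum_{x\in Y}\|\psi(x)\|^2 .
\]
If $\nu$ is small, depending on $M$ and $n_0$, it follows that $p_\Lambda|Y|\le3\mathcal S$.

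{\bf Step 3.} On each coordinate line that meets $\Omega^c$, split $\Omega$ into maximal segments. Call a segment short if it has at most $n_0$ sites, and long otherwise. Short segments lie in $Y$, and there are at most $d|Y|/n_0$ long ones.

Let $\mathcal F$ consist of the two boundary edges of each long segment, and of all edges that touch a short segment along its line. Put $Z=\sum_{e\in\mathcal F}\|\nabla_e\psi\|^2$, so that $X\le Z$. We write
\[
Z=\sum_{e\in\mathcal F}\la\nabla_e\psi,\nabla_e\psi_>+\nabla_e\psi_<\ra
\]
and apply \eqref{hilo}. The terms with $\psi_>$ sum to at most $(Z\mathcal SM/(M-1))^{1/2}$. The terms with $\psi_<$ on long segments sum to at most $(C_MZp_\Lambda|Y|/n_0)^{1/2}$.

On a short segment, $\psi$ vanishes just beyond both ends. Summation by parts therefore turns the terms with $\psi_<$ into $-\sum_x\la\psi(x),\Delta_i\psi_<(x)\ra$. On such a segment, $\sum_x\|\psi(x)\|^2\le n_0^2\sum_e\|\nabla_e\psi\|^2$. So the short segments contribute at most $n_0(C_MZ\nu p_\Lambda|Y|)^{1/2}$. With Step 2, we obtain
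\[
Z^{1/2}\le\Big\{\Big(\frac M{M-1}\Big)^{1/2}+C_M\big(n_0^{-1/2}+n_0\nu^{1/2}\big)\Big\}\mathcal S^{1/2}.
\]
Choose $M$, then $n_0$, and then $\nu_0$, so that $rZ\le\frac{1+r}2\mathcal S$. Since $|\partial\Omega|\le2d|Y|$,
\[
\mathcal S-rX\ge\frac{1-r}2\,\mathcal S\ge\frac{(1-r)p_\Lambda}{12d}|\partial\Omega|.
\]
Finally, a broken edge that is not in $\partial\Omega$ has an end with $s_x=Q$.
\end{proof}

\begin{lemm}\label{apriori}
If $\kappa$ is small, there is $\lambda_\Lambda\in[-\kappa,\kappa]$ at which
\[
\rho(P_x^B)=\tfrac12,\qquad F(\rho)\le C\kappa|\Lambda|,\qquad\rho(\df_e)\le C\kappa .
\]
\end{lemm}
\begin{proof}
Apply \eqref{Vb} at $\lambda=0$ with $\zeta=\kappa^2$, and use {\bf (C.1)}, {\bf (C.3)} and Lemma \ref{entropy}(iii). For every state, this gives
\begin{equation}\label{low}
F(\omega)\ge\omega(H^0)+\tfrac12\sum_x\omega(D_x)-\lambda\sum_x\omega(P_x^B)-C\kappa^2|\Lambda| .
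\end{equation}
By Proposition \ref{Peierls}, the first two terms on the right sum to at least $c_1\sum_e\omega(\df_e)$. The trial states $\alpha$ and $\pi$ give $F(\rho)\le(\min\{0,-\lambda\}+C\kappa^2)|\Lambda|$. Hence $\rho(\df_e)\le C\kappa$. Moreover, $\rho(P_x^B)\ge1-C\kappa$ at $\lambda=\kappa$, and $\rho(P_x^B)\le C\kappa$ at $\lambda=-\kappa$. Continuity in $\lambda$ finishes the proof.
\end{proof}

From now on, $\lambda=\lambda_\Lambda$.

\section{Gluing two states}\label{SecGlue}
A sharp cut through a Fermi sea costs as much energy as an interface. A gradual cut is much cheaper.

Let $w\ge2$ and $\vartheta:\Lambda\to[0,\pi/2]$. Write $X_0=\{\vartheta=0\}$, $X_1=\{\vartheta=\pi/2\}$ and $W=\Lambda\setminus(X_0\cup X_1)$. We assume that $|\nabla_e\vartheta|\le2/w$ on edges that meet $W$. The \emph{seam} $\Sigma$ consists of the edges contained neither in $X_0$ nor in $X_1$. Its \emph{rim} $\Sigma'$ consists of the seam edges not contained in $W$. For $e\in\Sigma'$, set $\mathsf z_e=1-P_x^BP_y^B$ if $e$ meets $W$, and $\mathsf z_e=1-P_x^AP_y^A$ otherwise. Define
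\[
\mathcal E(\omega)=\sum_{e\in\Sigma}\big\{w^{-2}+w^2\omega(\df_e)\big\}+\sum_{e\in\Sigma'}\omega(\mathsf z_e).
\]

\begin{Prop}\label{glue}
Let $\kappa\le w^{-2}$. From two states $\omega_1,\omega_0$ one can construct, covariantly under translations, a state $\omega=\omega_1\sharp\,\omega_0$ with the following properties.
\begin{itemize}
\item[\rm(i)] Its restriction to $X_1\cup X_0$ is $\omega_1|_{X_1}\otimes\omega_0|_{X_0}$, and $\omega(P_x^B)=1$ for $x\in W$.
\item[\rm(ii)] $\Phi(\omega,\Lambda)\le\Phi(\omega_1,X_1)+\Phi(\omega_0,X_0)+T|W|\log2$.
\item[\rm(iii)] With $\xi_1=\sin\vartheta$ and $\xi_0=\cos\vartheta$,
\[
\sum_x\omega(E_x)\le\sum_{j=0,1}\Big\{\sum_x\xi_j(x)^2\omega_j(E_x)+C\mathcal E(\omega_j)\Big\}.
\]
The same holds with $E_x^0$ in place of $E_x$.
\end{itemize}
\end{Prop}
\begin{proof}
Start from $\omega_1\otimes\omega_0$. In each factor, measure $P_x^B$ for all $x\in W$. Replace the sites where the outcome is $0$ by the corresponding sites of an independent copy of $\pi$. Each $x\in W$ now carries two ordinary fermion modes $f_{1,x}$ and $f_{0,x}$. Keep the mode $\xi_1f_{1,x}+\xi_0f_{0,x}$, and discard the orthogonal one. On $X_j$, keep the factor $j$. This gives (i), and (ii) follows from the Araki-Lieb inequality.

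Let $\bar P=1-P^B$. All states involved are even, and $f=P^BfP^B$. Therefore
\[
\omega(f_x^*f_y)=\sum_j\xi_j(x)\xi_j(y)\big\{\omega_j(f_x^*f_y)+1_{\{x,y\in W\}}\,\omega_j(\bar P_x\bar P_y)\,\pi(f_x^*f_y)\big\}.
\]
We compare the two sides of (iii). The on-site terms agree, apart from those of the substituted sites. The hopping terms and $V_e$ agree outside $\Sigma$. Three contributions remain.

\emph{Substituted sites.} The number $\gamma_1=\pi(f_x^*f_y)$ is real and the same for all edges. Since $\pi(E_x^0)=0$, a site of $\pi$ has on-site energy $2d\gamma_1$, which we share among its $2d$ edges. An edge inside $W$ then receives, including the hopping of $\pi$,
\[
\gamma_1\sum_j\omega_j\big((\xi_j(x)\bar P_x-\xi_j(y)\bar P_y)^2\big)\le Cw^{-2}+C\sum_j\omega_j(\df_e).
\]
An edge of the rim receives at most $C\sum_j\omega_j(\mathsf z_e)$.

\emph{The remaining $f$-hopping.} On an edge that meets $W$, its weight is $\xi_j(x)\xi_j(y)$ on the left and $\frac12(\xi_j(x)^2+\xi_j(y)^2)$ on the right. These differ by at most $2w^{-2}$. On the other seam edges it vanishes on the left, and it is bounded by $C\sum_j\omega_j(\mathsf z_e)$ on the right.

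\emph{The $a$-hopping and $V_e$.} By \eqref{Vb} with $\zeta=w^{-2}$, these are bounded above and below by $\pm C\{w^{-2}+\df_e+w^2(Q_x+Q_y)\}$. In the states $\omega_j$ we use $Q_x\le\df_e$. In the state $\omega$, edges inside $W$ are unbroken. On the rim, $\omega(\df_e)\le\sum_j\omega_j(\mathsf z_e)$ and $\omega(Q_x)\le\sum_j\omega_j(\df_e)$.
\end{proof}

\section{Contours and the cost of observing them}\label{SecCont}
\subsection{Contours}
We will fix a small $\theta>0$, then a large $L\in\mathbb N$, and then $\kappa\le L^{-2}$. Let $\ell$ be a multiple of $2L$. Partition $\Lambda$ into cubes of side $L$, using a uniformly random shift of the grid. Distances between cubes are $\ell^\infty$ distances in units of $L$, and cubes at distance $1$ are adjacent.

For a cube $z$, let $\hat z$ be the union of the $3^d$ cubes within distance $1$ of $z$. Let $N_z$ be the number of broken edges in $\hat z$. Choose independent thresholds $\theta_z$, uniform in $[\theta L^{d-1},2\theta L^{d-1}]$. The cube $z$ is \emph{bad} if $N_z>\theta_z$, and \emph{good} otherwise. We write $\Pb$ and $\Ex$ for the joint law of these auxiliary variables and of $s$, the latter being distributed according to $\rho$.

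If $z$ is good, the isoperimetric inequality in $\hat z$ gives a \emph{label} $\sigma(z)\in\{A,B\}$ with
\begin{equation}\label{iso}
|\{x\in\hat z:s_x\ne\sigma(z)\}|\le C\theta^{d/(d-1)}L^d<L^d/4 .
\end{equation}
Adjacent good cubes have the same label.

A \emph{contour} is a connected component of the set of cubes within distance $3$ of a bad cube. A contour of diameter $m$ contains at least $m/7$ bad cubes. Let $\N(m)$ be the expected number of bad cubes in contours of diameter at least $m$. By Lemma \ref{apriori},
\begin{equation}\label{N0}
\N(0)\le C\kappa|\Lambda| .
\end{equation}

Fix $m$ with $300\le m\le\ell/(10L)$. A contour is \emph{large} if its diameter is at least $m$, and \emph{small} otherwise. Let $\mathcal B$ be the set of bad cubes in large contours.

A small contour $\Gamma$ lifts to $\Z^d$. Its \emph{hull} is the complement of the infinite component of $\Gamma^c$. The cubes outside the hull that are adjacent to $\Gamma$ form a connected set \cite{Timar}. They are good, so they share a label $\sigma(\Gamma)$. Two hulls are either nested or non-adjacent, and no hull meets a large contour.

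Define $\bar\sigma=\sigma(\Gamma)$ on each maximal hull, and $\bar\sigma=\sigma$ on the remaining cubes outside $\mathcal B$. Then $\bar\sigma$ is constant on each component of $\mathcal B^c$, and it equals $\sigma$ on the good cubes of large contours. We call $R=(\mathcal B,\bar\sigma)$ the \emph{record}.

\subsection{The cost of the measurement}
For a given grid and given thresholds, $R$ is a function of $s$, so it can be measured. Let $\rho_R$ be the state after the outcome $R$.

\begin{Prop}\label{cost}
We have
\[
\Ex F(\rho_R)\le F(\rho)+C\theta^{-1/2}L^{1/2}\N(m/3)+CT\big(\N(m)+1+e^{-m}|\Lambda|\big).
\]
\end{Prop}
\begin{proof}
{\bf Step 1: entropy.} The measurement lowers the mean entropy by at most the Shannon entropy of $R$. There are at most $C^n$ ways to choose a contour with $n$ bad cubes, one of them prescribed, together with its labels. If $\mathcal B\ne\varnothing$, these labels determine $\bar\sigma$. Since $n\ge m/7$ for a large contour, $\sum_Re^{-C'|\mathcal B|}\le2\exp(e^{-m}|\Lambda|)$ for a suitable constant $C'$. So the Shannon entropy has mean at most $C'\N(m)+1+e^{-m}|\Lambda|$.

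{\bf Step 2: when the record changes.} Suppose that $s$ and $s'$ differ only on an edge $e$. By \eqref{iso}, a cube that is good for both has the same label for both. So the records agree if the bad cubes agree.

They also agree if neither configuration has a large contour within distance $10$ of $e$. Indeed, $\mathcal B$ is then the same for both. The function $\bar\sigma$ can be read off next to $\mathcal B$ or, if $\mathcal B=\varnothing$, at distance $4m$ from $e$.

Thus, if the records differ, some cube $z$ is bad for exactly one of $s,s'$, and one of them has a large contour near $z$. Only cubes within distance $3$ of $z$ can change status. Hence both $s$ and $s'$ lie in the event
\[
\mathsf E_z=\{|N_z-\theta_z|\le4d\}\cap\mathsf E_z' .
\]
Here $\mathsf E_z'$ is the event that the bad cubes at distance more than $3$ from $z$ generate, by themselves, a contour of diameter at least $m/3$ within distance $20$ of $z$. In addition, one of $s,s'$ lies in the event $\mathsf F_{z,e}$ that some edge of $\hat z$ touching $e$ is broken.

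{\bf Step 3: energy.} The operators $D_x$ and $G_x$ commute with the configuration. The measurement deletes from $I_e$ the blocks that connect configurations with different records. Split these according to the two values of $s$ on $e$ and the cube $z$ of Step 2. By the Cauchy-Schwarz inequality, the mean energy changes by at most
\[
C\sum_z\sum_{e\cap\hat z\neq\varnothing\ {\rm or}\ e\sim\hat z}\Pb(\mathsf E_z)^{1/2}\,\Pb(\mathsf E_z\cap\mathsf F_{z,e})^{1/2}\le C\theta^{1/2}L^{d-1/2}\sum_z\Pb(\mathsf E_z).
\]
Here the inner sum runs over the at most $CL^d$ edges that meet or neighbor $\hat z$, and we used $\sum_e1_{\mathsf F_{z,e}}\le CN_z\le C\theta L^{d-1}$ on $\mathsf E_z$. The event $\mathsf E_z'$ does not involve $\theta_z$, so $\Pb(\mathsf E_z)\le C\theta^{-1}L^{1-d}\,\Pb(\mathsf E_z')$. Finally, $\sum_z\Pb(\mathsf E_z')\le C\N(m/3)$.
\end{proof}

\section{Proof of Theorem \ref{stab}}\label{SecPf}
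\subsection{Rearranging the domains}
Call a site $x$, lying in the cube $z$, \emph{regular} if $z$ belongs to no contour and to no hull of a small contour, and $N_z=0$. In that case $\bar\sigma(z)=s_x$.

\begin{Prop}\label{gain}
Choose $\theta$ small and then $L$ large, and let $\kappa\le L^{-2}$ be small. If $\Pb(x\text{ is not regular})\le L^{-2}$, then
\[
\Ex F(\rho_R)\ge F(\rho)+\tfrac12\,3^{-d}c_1\theta L^{d-1}\N(m).
\]
\end{Prop}
\begin{proof}
We write $\N=\N(m)$ and $\mathsf{err}=\N L^{d-1}(L^{-1/4}+\theta^{d/(d-1)})$.

{\bf Step 1: cutoffs.} Let $w=\lfloor L^{1/4}\rfloor$, and let $\varrho$ be an independent uniform element of $\{L+1,\dots,2L\}$. Let $\mathrm{dist}(x)$ be the $\ell^\infty$ distance from the site $x$ to the union of the cubes in $\mathcal B$. Define
\[
\chi_A=1_{\{\bar\sigma=A,\ \mathrm{dist}>\varrho\}},\qquad\chi_B=1_{\{\bar\sigma=B\}}\sin\Big(\frac\pi2\min\Big\{1,\frac{(\mathrm{dist}-\varrho)_+}w\Big\}\Big).
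\]
Both vanish on $\mathcal B$. Let $X_\sigma=\{\chi_\sigma=1\}$ and $Z=\Lambda\setminus(X_A\cup X_B)$, so that $\Ex|Z|\le CL^d\N$. Because the grid is random, $\phi_\sigma=\Ex\chi_\sigma(x)^2$ does not depend on $x$. A regular site $x$ belongs to $X_{s_x}$, so Lemma \ref{apriori} gives
\begin{equation}\label{quarter}
\phi_\sigma\ge\Pb(x\in X_\sigma)\ge\tfrac14,\qquad\Pb(x\in X_\sigma,\ s_x\ne\sigma)\le L^{-2}.
\end{equation}

We apply Proposition \ref{glue} with $\sin^2\vartheta$ equal to $\chi_A^2$, to $\chi_B^2$, or to $1-\chi_A^2-\chi_B^2$. In each case the seam lies in the good cubes of large contours. There are at most $7^d|\mathcal B|$ such cubes. An edge of such a cube belongs to the seam with probability at most $Cw/L$, and to the rim with probability at most $C/L$. The projection $\mathsf z_e$ tests whether $s$ differs from the label of the cube. By the bound on $N_z$ and by \eqref{iso},
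\begin{equation}\label{own}
\Ex\,\mathcal E(\rho_R)\le C\N L^{d-1}\big(w^{-1}+w^3/L+\theta^{d/(d-1)}\big)\le C\,\mathsf{err}.
\end{equation}

{\bf Step 2: the bulk of the domains.} Set
\[
\mathcal U_\sigma=\Ex\Big[\sum_x\chi_\sigma(x)^2\rho_R(E_x)+\Phi(\rho_R,X_\sigma)\Big].
\]
We claim that
\begin{equation}\label{bulk}
\mathcal U_\sigma\ge\phi_\sigma F(\rho)-C\,\mathsf{err}.
\end{equation}
The idea is to fill the torus with domains of type $\sigma$ cut from independent copies of $\rho$. With $\sin\vartheta=\chi_\sigma$, define translation-invariant states by
\[
\omega^{(0)}=\rho,\qquad\omega^{(j+1)}=\Ex\big[\rho_R\,\sharp\,\omega^{(j)}\big].
\]
Let $u_j=\omega^{(j)}(1-P_x^\sigma)$. By \eqref{quarter} and Proposition \ref{glue}(i), $u_{j+1}\le\frac34u_j+L^{-2}$. So $u_j\le5L^{-2}$ for large $j$, and then
\[
\Ex\,\mathcal E(\omega^{(j)})\le C\N L^{d-1}(w^{-1}+w^3u_j)\le C\,\mathsf{err}.
\]
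By Lemma \ref{entropy}(ii) and (iii),
\[
\Ex\,\Phi(\omega^{(j)},X_0)\le\Pb(x\in X_0)\,\Phi(\omega^{(j)},\Lambda)\le(1-\phi_\sigma)\Phi(\omega^{(j)},\Lambda)+CT\,\Ex|Z| .
\]
The convexity of $F$, Proposition \ref{glue} and \eqref{own} now yield, for large $j$,
\[
F(\omega^{(j+1)})\le\mathcal U_\sigma+(1-\phi_\sigma)F(\omega^{(j)})+C\,\mathsf{err}.
\]
Hence $\phi_\sigma\limsup_jF(\omega^{(j)})\le\mathcal U_\sigma+C\,\mathsf{err}$. Since $F(\omega^{(j)})\ge F(\rho)$, this proves \eqref{bulk}.

{\bf Step 3: the neighborhood of the contours.} Let $\bar\chi^2=1-\chi_A^2-\chi_B^2$. Subadditivity of the entropy and Lemma \ref{entropy}(iii) give
\begin{equation}\label{split}
\Ex F(\rho_R)\ge\mathcal U_A+\mathcal U_B+\Ex\sum_{x\in Z}\rho_R\big(\bar\chi(x)^2E_x+\tfrac12D_x\big)-C\,\mathsf{err}.
\end{equation}
We first replace $E_x$ by $E_x^0$. On edges inside $Z$ we use \eqref{Vb} with $\zeta=\kappa$, and we absorb the $Q$-terms in $\frac14D_x$. Edges that leave $Z$ belong to the seam, and there we use $\zeta=w^{-2}$ and \eqref{own}. The replacement costs at most $C\,\mathsf{err}$.

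Next, let $\omega_0$ be the restriction of $\pi$ to $\{\bar\sigma=B\}$, tensored with $|A\ra$ on all other sites. Then $\omega_0(E_x^0)=0$ wherever $\bar\chi<1$. Also $\omega_0(\df_e)=0$ on the seam and $\omega_0(\mathsf z_e)=0$ on the rim. Form $\omega=\rho_R\,\sharp\,\omega_0$ with $\sin\vartheta=\bar\chi$. By Proposition \ref{glue}(iii) and \eqref{own},
\[
\Ex\sum_x\bar\chi(x)^2\rho_R(E_x^0)\ge\Ex\,\omega(H^0)-C\,\mathsf{err}.
\]
The state $\omega$ agrees with $\rho_R$ on $\bigcup_{z\in\mathcal B}\hat z$, and this set contains at least $3^{-d}\theta L^{d-1}|\mathcal B|$ broken edges. Proposition \ref{Peierls} therefore gives
\[
\omega(H^0)\ge3^{-d}c_1\theta L^{d-1}|\mathcal B|-C\sum_{x\in Z}\rho_R(Q_x).
\]
The last sum is absorbed in the remaining $\frac14D_x$.

{\bf Step 4.} By Lemma \ref{apriori}, $(1-\phi_A-\phi_B)F(\rho)\le C\kappa\,\Ex|Z|\le C\,\mathsf{err}$. Combining this with \eqref{bulk} and Step 3, we find
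\[
\Ex F(\rho_R)\ge F(\rho)+\N L^{d-1}\big\{3^{-d}c_1\theta-C\theta^{d/(d-1)}-CL^{-1/4}\big\}.
\]
It remains to take $\theta$ small and then $L$ large.
\end{proof}

\subsection{Completion of the proof}
Let $m_j=300\cdot3^j$, and let $J$ be the largest $j$ with $m_j\le\ell/(10L)$. We show by induction that, for some constant $C_1$,
\begin{equation}\label{ind}
\N(m_j)\le C_1\kappa\big(m_j^{-2d}|\Lambda|+1\big),\qquad0\le j\le J.
\end{equation}
For $j=0$ this follows from \eqref{N0}. Suppose that it holds for all $i<j$, and take $m=m_j$. A contour with diameter in $[m_i,m_{i+1})$ has at least $m_i/7$ bad cubes, and its hull has at most $Cm_i^d$ cubes. Hence
\begin{equation}\label{irr}
\Pb(x\text{ is not regular})\le\frac{CL^d}{|\Lambda|}\Big(\kappa|\Lambda|+\sum_{i<j}m_i^{d-1}\N(m_i)\Big)\le CC_1\kappa L^d .
\end{equation}
This is at most $L^{-2}$ for small $\kappa$, so Proposition \ref{gain} applies. Compare it with Proposition \ref{cost}. Since $d\ge2$, we may take $L$ so large that
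\[
\N(m_j)\le\tfrac12\,3^{-2d}\N(m_{j-1})+CT\big(1+e^{-m_j}|\Lambda|\big).
\]
As $T\le\kappa^2$, this closes the induction.

Now take $m=m_J$ and let $\ell\to\infty$. By \eqref{ind}, $\N(m)$ and $\N(m/3)$ stay bounded. So a large contour exists with probability at most $7\N(m)/m\to0$, and Proposition \ref{cost} gives $\Ex F(\rho_R)\le F(\rho)+O(1)$.

By \eqref{quarter}, each of the two events $\{\mathcal B=\varnothing,\ \bar\sigma\equiv\sigma\}$ has probability at least $1/5$. Let $\omega^\sigma$ be the conditional mean of $\rho_R$ on this event. It is translation invariant. Since $F$ is convex and $F(\rho_R)\ge F(\rho)$ for every $R$, we have $F(\omega^\sigma)\le F(\rho)+O(1)$. By \eqref{irr}, $\omega^\sigma(1-P_x^\sigma)\le CC_1\kappa L^d$. Along a subsequence $\lambda_\Lambda$ converges, and both $\omega^\sigma$ are equilibrium states at the limit.

Finally, \eqref{low} and Proposition \ref{Peierls} give $\omega^B(H^0)\le C\kappa|\Lambda|$ and $\omega^B(\df_e)\le C\kappa$. Since $0\le\hat\gamma\le1$, it follows that
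\[
\frac1{|\Lambda|}\sum_k|\varepsilon(k)-\nu|\,\big|\hat\gamma(k)-1_{\{\varepsilon(k)<\nu\}}\big|=\frac1{|\Lambda|}\sum_k(\varepsilon(k)-\nu)\hat\gamma(k)+p_\Lambda\le CC_1\kappa L^d .
\]
The set $\{\varepsilon=\nu\}$ has measure zero, so \eqref{step} holds for small $\kappa$. We take $\eta_0=\kappa^4$. \qed

\section{Proof of Theorems \ref{main} and \ref{asym}}\label{SecApp}
\subsection{A single rung}

\begin{lemm}\label{rung}
There are $g_0(U,\omega_0)>0$ and $U_0(g,\omega_0)<\infty$ such that the following holds under {\bf (U.1)} or {\bf (U.2)}. For some $\mu_0$ and some $h_0>0$, the ground state space of $H_{\rm r}-\mu_0n-h_0S^{(3)}$ is spanned by three vectors:
\begin{itemize}
\item a two-electron singlet $|A\ra$;
\item a two-electron state $|B\ra$ with $S^{(3)}=1$;
\item a one-electron state $|\circ\ra$ with $S^{(3)}=1/2$.
\end{itemize}
Moreover,
\[
\mathsf v:=\sum_\alpha|\la\circ|c_{\alpha\dn}|A\ra|^2\ <\ \mathsf u:=\sum_\alpha|\la\circ|c_{\alpha\up}|B\ra|^2 .
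\]
\end{lemm}
\begin{proof}
The operator $H_{\rm r}$ has compact resolvent. Let $e_1,e_3,e_4$ be its lowest energies with one, three and four electrons. Let $e_S,e_T$ be its lowest two-electron singlet and triplet energies. Set $h_0=e_T-e_S$ and $\mu_0=e_T-e_1-h_0/2$. The three candidates then have the common energy $e_*=2e_1-e_T$. Besides $\mathsf v<\mathsf u$, we must check that $e_1,e_S,e_T$ are simple apart from spin degeneracy, and that
\begin{equation}\label{levels}
h_0>0,\qquad e_*<0,\qquad e_*<e_3-h_0/2-3\mu_0,\qquad e_*<e_4-4\mu_0 .
\end{equation}

{\bf Case (U.1).} For $g=0$, we have
\[
e_1=-1,\quad e_T=0,\quad e_S=\tfrac12\big(U-\sqrt{U^2+16}\big),\quad e_3=U-1,\quad e_4=2U,
\]
and the first three levels are simple. The conditions \eqref{levels} follow from $U+h_0>2$. Also, $\mathsf u=1$. The number $\mathsf v$ is the weight of the doubly occupied bonding orbital in $|A\ra$, which is $\frac12(1+4/\sqrt{U^2+16})<1$. All these properties persist for small $g$, because the coupling is relatively bounded.

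{\bf Case (U.2).} We use the Schr\"odinger representation of the phonons. For one electron, the Feynman-Kac formula gives each trajectory a positive weight, so the semigroup is positivity improving. Hence $e_1$ is simple, with a strictly positive eigenfunction $\varphi(\alpha,\cdot)$. The even superposition of the two localized polarons has energy below $-g^2/\omega_0$, and so $e_1<-g^2/\omega_0$.

In the triplet sector, $n_1=n_2=1$. Thus $|B\ra=c^*_{1\up}c^*_{2\up}|{\rm vac}\ra\otimes\Theta$ with a positive Gaussian $\Theta$, and $e_T=-2g^2/\omega_0$. It follows that $e_*<0$ and $\mathsf u=\sum_\alpha\la\varphi(\alpha,\cdot),\Theta\ra^2>0$. Neither quantity depends on $U$.

The phonons see only the charge. So on singly occupied states they have the same Hamiltonian in the singlet sector as in the triplet sector. The vector
\[
|A_\infty\ra=2^{-1/2}(c^*_{1\up}c^*_{2\dn}-c^*_{1\dn}c^*_{2\up})|{\rm vac}\ra\otimes\Theta
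\]
has mean energy $e_T$ and is not an eigenvector, so $h_0>0$. As $U\to\infty$, the singlet Hamiltonian increases to its compression on singly occupied states. By compactness, the resolvents converge in norm. Hence $e_S$ is simple for large $U$, $h_0\to0$, and $|A\ra\to|A_\infty\ra$. This gives $\mathsf v/\mathsf u\to1/2$, whatever $g$ and $\omega_0$ are. Since $e_3,e_4\to\infty$, the conditions \eqref{levels} hold for large $U$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The torus is bipartite, so a gauge transformation reverses the sign of $t$. Let $r=\mathsf v/\mathsf u<1$. Choose $\nu$ so that $\{\varepsilon<\nu\}$ fills the fraction $\delta$ of the Brillouin zone; then $\nu<\nu_0$ for small $\delta$. Define
\begin{gather*}
D=(t\mathsf u)^{-1}\big(H_{\rm r}-\mu_0n-h_0S^{(3)}-e_*\big),\qquad G=S^{(3)}+1-n/2,\\
I_e=\mathsf u^{-1}\sum_{\alpha,\tau}(c^*_{x\alpha\tau}c_{y\alpha\tau}+\hc)+\frac1{2d}\sum_{z\in e}\big\{(2d-\nu)(2-n_z)+pG_z\big\}.
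\end{gather*}
On $Q=0$ we have $G=P^B$ and $2-n=\mathsf n$. By conservation of charge and spin, the compressions of $c_{\alpha\up}$ and $c_{\alpha\dn}$ to $Q=0$ are $\la\circ|c_{\alpha\up}|B\ra f^*$ and $\la\circ|c_{\alpha\dn}|A\ra a^*$. So $I_e$ and $I_e^0$ have the same compression.

Conditions {\bf (C.1)}--{\bf (C.3)} therefore hold with a fixed $C_0$ and with $\eta=O(t)$. Up to a constant, $t\mathsf uH$ is the gauge transform of $H_{\rm HH}$ at some $(\mu,h)=(\mu_0,h_0)+O(t)$. Apply Theorem \ref{stab} at the temperature $T/(t\mathsf u)$, with a smaller $\epsilon$. By the variational principle, any limit point of $(\omega^\sigma(n_x),\omega^\sigma(S_x^{(3)}))$ is a subgradient of $\mathcal P$. These points have the asserted values, by $\omega^\sigma(P^\sigma_x)\ge1-\epsilon$ and \eqref{step}. \qed

\subsection{Proof of Theorem \ref{asym}}
Take $|A\ra=|\!\dn\ra$, $|B\ra=|\!\up\ra$, and let $|\circ\ra$ be the empty site. Set $D=Un_\up n_\dn$ and $G=1-n_\dn$. Let $I_e$ be the hopping term with its sign reversed, plus $\frac1{2d}\sum_{z\in e}\{(2d-\nu)(1-n_{z\up}-n_{z\dn})+pG_z\}$. Then {\bf (C.1)}--{\bf (C.3)} hold with $\eta=1/U$, and we conclude as above. \qed

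\appendix
\section{Entropy inequalities}\label{App}

\begin{lemm}\label{entropy}
Let $\omega$ be an even state with $\omega(D_x)<\infty$ for all $x$.
\begin{itemize}
\item[\rm(i)] The entropies of its restrictions satisfy subadditivity, the Araki-Lieb inequality and strong subadditivity.
\item[\rm(ii)] If $X$ is a random set and $\Pb(x\in X)=\phi$ for all $x$, then $\Ex\,\Phi(\omega,X)\le\phi\,\Phi(\omega,\Lambda)$.
\item[\rm(iii)] If $\zeta\ge T$, then $\zeta\omega(D_x)-TS(\omega|_x)\ge-T\log C_0$. In particular, $\Phi(\omega,\Lambda)\ge-T|\Lambda|\log C_0$ for $T\le1$.
\end{itemize}
\end{lemm}
\begin{proof}
Part (iii) is the Gibbs variational principle, and it shows that all entropies are finite.

For (i), take a Jordan-Wigner ordering in which the two or three sets concerned are consecutive intervals. The restriction of an even state to an interval is then an ordinary partial trace. So the usual inequalities \cite{ArL,LRus} apply.

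Part (ii) is Shearer's argument. Order $\Lambda$, and put $S_x=S(\omega|_{\le x})-S(\omega|_{<x})$. Strong subadditivity gives $S(\omega|_X)\ge\sum_{x\in X}S_x$, with equality for $X=\Lambda$. Now take the expectation.
\end{proof}

\end{document}
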